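\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tg}{\textsc{Terrain Guarding}\xspace}
\newcommand{\otg}{\textsc{Orthogonal Terrain Guarding}\xspace}
\newcommand{\vc}{\textsc{Vertex Cover}\xspace}
\tikzset{vp/.style={circle,fill,inner sep=0pt,minimum size=0.11cm}}

\title{Orthogonal Terrain Guarding is NP-complete:\\ a Proof with One Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal terrain is an $x$-monotone chain of horizontal and vertical segments, and \otg asks whether $k$ of its vertices can see all of it.
Bonnet and Giannopoulos proved this problem NP-complete by rebuilding the variable, inverter, clause and deletion gadgets of King and Krohn with axis-parallel edges.
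They also excluded a running time of $2^{o(n^{1/3})}$ on $n$-vertex terrains under the ETH.

We give a short proof by reduction from planar \vc.
The terrain is symmetric, it repeats a single ten-edge gadget, and all its coordinates are explicit.
The same construction excludes a running time of $2^{o(\sqrt n)}$ under the ETH, which matches the algorithm of Ashok et al.\ up to a logarithmic factor in the exponent.
\end{abstract}

\section{Introduction}

A \emph{terrain} is a simple polygonal chain whose vertices have rational coordinates and non-decreasing abscissas.
Its \emph{sky} consists of the points lying on it or vertically above it.
Two points \emph{see} each other if the segment joining them is contained in the sky.
In \tg we are given a terrain and an integer $k$, and we look for at most $k$ vertices, the \emph{guards}, which together see every point of the terrain.

A terrain is \emph{orthogonal} if each edge is horizontal or vertical, and \emph{strictly orthogonal} if the two kinds alternate.
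\otg is the restriction to orthogonal terrains.
In the \emph{continuous variant}, any point of the terrain may be a guard.
In the \emph{graphic variant}, the guards are vertices and only the vertices have to be seen; this is \textsc{Dominating Set} in the visibility graph.
We give a new proof of the following result.

\begin{theorem}[Bonnet and Giannopoulos \cite{BG}]\label{thm:main}
\otg, its continuous variant and its graphic variant are NP-complete, even on strictly orthogonal terrains.
\end{theorem}

\paragraph{Exponential Time Hypothesis.}
The ETH asserts that, for some $c>0$, \textsc{3-SAT} on $n$ variables cannot be solved in time $O(2^{cn})$.
We need it only in Section~\ref{sec:eth}, through a consequence of the sparsification lemma.

\begin{theorem}[Impagliazzo, Paturi and Zane \cite{IPZ}]\label{thm:ipz}
Under the ETH, \vc on graphs with $M$ edges and no isolated vertex cannot be solved in time $2^{o(M)}$.
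\end{theorem}

\paragraph{Planar vertex cover.}
Let $\tau(G)$ be the minimum size of a vertex cover of a simple graph~$G$.
Deciding whether $\tau(G)\leqslant k$ is NP-complete for planar graphs \cite{GJS}.
A \emph{bar layout} of $G$ represents the vertices by pairwise disjoint vertical segments with integer endpoints, called \emph{bars}.
A bar may be a single point.
Each edge is a horizontal segment at an integer height, which joins the bars of its two ends and meets no other bar.
The \emph{size} of the layout is the number of integer points on its bars.
Bar layouts are also known as weak visibility representations.

\begin{theorem}[Rosenstiehl and Tarjan \cite{RT}, Tamassia and Tollis \cite{TT}]\label{thm:bars}
Given a planar graph $G$, one can compute a bar layout of size $O(|V(G)|^2)$ in polynomial time.
\end{theorem}

These two classical facts on planar graphs are the only external results in our proof of Theorem~\ref{thm:main}.

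\paragraph{Raising, and membership in NP.}
If two points see each other, they still do after one of them is moved vertically upward.
We call this \emph{raising}.

Membership in NP is folklore.
It is clear for the graphic variant.
For \otg, a guard sees an interval of each edge, and these intervals can be computed in polynomial time.
Finally, the continuous variant has the same optimum as \otg.
Indeed, a guard inside a vertical edge can be raised to a vertex.
By raising again, it suffices to see the points that have no point of the terrain vertically below them.
A guard inside a horizontal edge sees such points only at its own height, and an endpoint of the edge sees them too.

\paragraph{Related work.}
King and Krohn \cite{KK} proved that \tg is NP-hard.
Their reduction from \textsc{Planar 3-SAT} passes a truth assignment back and forth across a valley.
It has gadgets to encode, copy and invert a variable, and upward and downward gadgets to check a clause and to delete a variable.
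Bonnet and Giannopoulos \cite{BG} simulated a slanted edge by an orthogonal pocket containing a forced guard, and gave an orthogonal version of each of these gadgets.
The graphic variant required one more clause gadget.
We know of no other proof of Theorem~\ref{thm:main}.

On the positive side, \tg has a PTAS \cite{GKKV} and a polynomial kernel in the number of reflex vertices \cite{AKZ}.
Ashok et al.\ \cite{AFKSZ} solve it in time $n^{O(\sqrt k)}$, hence in time $2^{O(\sqrt n\log n)}$.
The ETH lower bound of \cite{BG} is $2^{\Omega(n^{1/3})}$.
A bound of $2^{\Omega(\sqrt n)}$ was announced in the conference version of that paper and withdrawn in the full version, which leaves the gap open.

We reuse two ideas from these reductions, though none of their lemmas.
From \cite{KK} comes the valley in which a point is hidden from high guards by their own side, and from low guards by a nearby obstacle.
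From \cite{BG} comes the pocket with a forced guard.
The difference is that our terrain has no logical gadgets.
It encodes domination in a digraph, all nodes having the same gadget, and we identify once and for all the points that see the bottom of its wall.
One count then handles the three variants.

\paragraph{Organization.}
Section~\ref{sec:otg} proves Theorem~\ref{thm:main}.
Section~\ref{sec:eth} applies the same reduction to more compact bar layouts and obtains the lower bound $2^{\Omega(\sqrt n)}$.

\section{NP-completeness of Orthogonal Terrain Guarding}\label{sec:otg}

A set of nodes of a digraph $D$ is \emph{dominating} if every node outside the set has an in-neighbour in it.
Let $\gamma(D)$ be the minimum size of such a set.
Our terrain consists of two staircases facing each other, each with one step per node of a digraph.
A step can be guarded from its own top, or from an interval of higher steps on the other side.
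This suggests the following class of digraphs.

A \emph{cascade} is a bipartite digraph on $\{1,\dots,N\}$, given with integers $h_1\leqslant\dots\leqslant h_N$ such that, for each node $i$,
\begin{itemize}
\item $h_i>i$, and
\item either $i$ has no in-neighbour (it is a \emph{source}), or its in-neighbours form an interval $\{\ell_i,\dots,h_i\}$ with $i<\ell_i\leqslant h_i$.
\end{itemize}

\begin{lemma}\label{lem:cascade}
Given a bar layout of size $m$ of a graph $G$, one can compute in time polynomial in its description and in $m$ a cascade $D$ with at most $3m$ nodes and $\gamma(D)=m+\tau(G)$.
\end{lemma}

\begin{proof}
Let $\{x_v\}\times[\alpha_v,\beta_v]$ be the bar of $v$, and let $m_v=\beta_v-\alpha_v+1$.
Replace the bar by the directed path with $2m_v$ nodes
\[
P_v:\quad (x_v,2\beta_v+1)\to(x_v,2\beta_v)\to\dots\to(x_v,2\alpha_v).
\]
For each edge $uv$ drawn at height $t$, with $x_u<x_v$, add a node $z_{uv}=(x_u+\frac12,\,2t-1)$ with arcs from $(x_u,2t)$ and $(x_v,2t)$.
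An edge is determined by its left endpoint, so these nodes are distinct and there are $N\leqslant 3m$ nodes in all.
Every arc goes down one row, so $D$ is bipartite.

Order the points of the plane by height, and from left to right at equal height.
Number the nodes in this order.
Let $h_i$ be the first node at or after the point one unit above node $i$, or $N+1$ if there is none.
Then $h_i>i$ and $h_1\leqslant\dots\leqslant h_N$.
A path node $i$ is a source or has $h_i$ as its only in-neighbour.
If $i=z_{uv}$, its in-neighbours are $h_i-1$ and $h_i$, because the edge $uv$ meets no third bar.
Hence $D$ is a cascade.

Let $C$ be a vertex cover.
For $v\notin C$, take the $m_v$ nodes of $P_v$ of odd height.
For $v\in C$, take the first node of $P_v$ and its $m_v$ nodes of even height.
This gives a dominating set of size $m+|C|$.

Conversely, let $X$ be a minimum dominating set.
We may assume that it contains no $z_{uv}$, as such a node can be replaced by an in-neighbour.
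Cut $P_v$ into $m_v$ consecutive pairs.
The set $X$ meets each pair, in order to dominate its lower node.
Suppose that $|X\cap P_v|=m_v$.
The first node of $P_v$ is a source, so it is in $X$.
Hence the second is not, hence the third is, and so on: $X$ has no node of even height on $P_v$.
As every $z_{uv}$ is dominated, $\{v:|X\cap P_v|>m_v\}$ is a vertex cover.
Thus $|X|\geqslant m+\tau(G)$.
\end{proof}

We now fix a cascade $D$ with $N$ nodes and build a terrain $T$, symmetric about the $y$-axis.

\paragraph{The heights.}
The tops of the steps will be the points $a_j=(j,y_j)$ and $\bar a_j=(-j,y_j)$, and the two staircases meet at $a_0=\bar a_0=(0,0)$.
For $1\leqslant j\leqslant N$, let $f(j)$ be the number of nodes $i$ with $h_i<j$.
The function $f$ is non-decreasing, and
\begin{equation}\label{eq:f}
j\leqslant h_i\iff f(j)<i .
\end{equation}
In particular $f(1)=0$, and $f(j)\leqslant j-2$ for $j\geqslant2$.

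For $j\geqslant 2$, we put $a_j$ on the line through $\bar a_{f(j)}$ and $a_{j-1}$ (see Figure~\ref{fig:heights}).
Explicitly, with $d_j=j-1+f(j)$,
\[
y_0=0,\qquad y_1=4N\,d_2d_3\cdots d_N,\qquad y_j=y_{j-1}+\frac{y_{j-1}-y_{f(j)}}{d_j}.
\]
By induction, $y_0<\dots<y_j$ are multiples of $4N\,d_{j+1}\cdots d_N$.
So for every $j\geqslant 1$, the line $\Lambda_j$ through $a_{j-1}$ and $a_j$ contains $\bar a_{f(j)}$ and has slope $s_j=y_j-y_{j-1}\geqslant 4N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.95]
\draw[thick] (-3,2.8)--(-3,2.4)--(-2,2.4)--(-2,1.2)--(-1,1.2)--(-1,0)--(1,0)--(1,1.2)--(2,1.2)--(2,2.4)--(3,2.4)--(3,2.8);
\draw[red,dashed] (-1,1.2)--(3,2.8);
\node[red] at (0.4,2.1) {$\Lambda_3$};
\foreach \k/\y in {1/1.2,2/2.4,3/2.8}{
  \node[vp,label=above:$a_{\k}$] at (\k,\y) {};
  \node[vp,label=above:$\bar a_{\k}$] at (-\k,\y) {};
}
\node[vp,label=above:$a_0$] at (0,0) {};
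\end{tikzpicture}
\caption{The heights for the cascade $3\to2\to1$, with the pockets omitted. On the left side, $a_3$ sees nothing below $\Lambda_3$.}
\label{fig:heights}
\end{figure}

The \emph{witness} of node $i$ is the point $w_i=(-i,\,y_{i-1}-1)$.
We denote the slope of $w_ia_j$ by
\[
\mu_i(j)=\frac{y_j-y_{i-1}+1}{i+j}.
\]

\begin{lemma}\label{lem:heights}
Let $1\leqslant i,j\leqslant N$.
\begin{enumerate}
\item[(i)] The points $a_0,\dots,a_N$ lie on or below $\Lambda_j$.
\item[(ii)] If $j\leqslant h_i$, then $\bar a_{i-1}$ lies on or above $\Lambda_j$, and $\mu_i(j)>\mu_i(j-1)$.
\item[(iii)] If $j>h_i$, then $\mu_i(j)<\mu_i(j-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\Lambda_j$ has positive slope, and $\bar a_t$ moves up and to the left as $t$ grows.
So $\bar a_t$ is on or above $\Lambda_j$ for $t\geqslant f(j)$, and on or below it for $t\leqslant f(j)$.
For $j<N$, the line $\Lambda_{j+1}$ thus joins $\bar a_{f(j+1)}$, which is on or above $\Lambda_j$, to the point $a_j\in\Lambda_j$ on its right.
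Hence $s_{j+1}\leqslant s_j$.
The chain $a_0a_1\dots a_N$ is therefore concave, which gives~(i).

If $j\leqslant h_i$, then $\bar a_{i-1}$ is on or above $\Lambda_j$ by \eqref{eq:f}.
Since $s_j>1$, the point $w_i=\bar a_{i-1}-(1,1)$ is strictly above $\Lambda_j$, that is, $\mu_i(j-1)<s_j$.
If $j>h_i$, then $\bar a_i$ is on or below $\Lambda_j$ by \eqref{eq:f}.
So $w_i$ is strictly below $\Lambda_j$, that is, $\mu_i(j-1)>s_j$.
In both cases $\mu_i(j)$ lies strictly between $\mu_i(j-1)$ and $s_j$, being a weighted average of the two.
\end{proof}

\paragraph{The gadget.}
Let $H=y_N+3$.
The \emph{step} $L_i$ goes from $\bar a_i$ to $\bar a_{i-1}$ along the following ten edges, given by direction and length (see Figure~\ref{fig:step}):
\[
\underbrace{{\downarrow}\,(s_i+1)}_{\text{wall}},\quad
\underbrace{{\rightarrow}\,\varepsilon_i}_{\text{ledge}},\quad
\underbrace{{\downarrow}\,1,\ \ {\rightarrow}\,\delta_i,\ \
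\overbrace{{\downarrow}\,H,\ \ {\rightarrow}\,\delta_i,\ \ {\uparrow}\,H}^{\text{shaft}},\ \
{\rightarrow}\,\delta_i,\ \ {\uparrow}\,2}_{\text{pocket}},\quad
\underbrace{{\rightarrow}\,(1-\lambda_i)}_{\text{tread}},
\]
where $\lambda_i=\varepsilon_i+3\delta_i$.
The wall ends at $w_i$.
The pocket ends at the \emph{lip} $b_i=w_i+(\lambda_i,1)$.
The wall, the ledge and the pocket form the \emph{niche} of the step.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,3)--(0,0)--(0.6,0)--(0.6,-1)--(1.4,-1)--(1.4,-2.4)--(2.2,-2.4)--(2.2,-1)--(3,-1)--(3,1)--(6,1);
\draw[thick] (7.4,1.5)--(8,1.5)--(8,2.3)--(9,2.3)--(9,3.5)--(9.6,3.5);
\draw[dashed] (0.6,0)--(9,3.5);
\draw[red,dashed] (0,0)--(9,3);
\node[vp,label=left:$\bar a_i$] at (0,3) {};
\node[vp,label=left:$w_i$] at (0,0) {};
\node[vp,label=below right:$r_i$] at (0.6,0) {};
\node[vp,label=above:$b_i$] at (3,1) {};
\node[vp,label=below:$\bar a_{i-1}$] at (6,1) {};
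\node[vp,label=below right:$a_{\ell_i-1}$] at (8,2.3) {};
\node[vp,label=above:$a_{\ell_i}$] at (9,3.5) {};
\node at (-0.55,1.5) {\small wall};
\node at (4.4,0.7) {\small tread};
\node at (2.85,-1.8) {\small shaft};
\end{tikzpicture}
\caption{The step $L_i$, not to scale. The whole ledge $w_ir_i$ is visible from $a_{\ell_i}$, while the lip $b_i$ hides $w_i$ from $a_{\ell_i-1}$.}
\label{fig:step}
\end{figure}

If $i$ is a source, we set $\varepsilon_i=\delta_i=1/(4y_N)$.
Otherwise we set
\[
3\delta_i=\frac1{\mu_i(\ell_i)},\qquad
\varepsilon_i=\frac12\left(\frac1{\mu_i(\ell_i-1)}-\frac1{\mu_i(\ell_i)}\right).
\]
In the first case, $\mu_i(j)\leqslant(y_N+1)/2<y_N=1/\lambda_i$ for every node $j$.
In the second case, $\mu_i$ is increasing on $\{0,\dots,h_i\}$ by Lemma~\ref{lem:heights}, so
\[
2<\frac{s_i+1}{2i}=\mu_i(i)\leqslant\mu_i(\ell_i-1)<\frac1{\lambda_i}<\frac1{3\delta_i}=\mu_i(\ell_i).
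\]
In both cases all the lengths are positive, $\lambda_i<1/2$, and every node $j\leqslant h_i$ satisfies
\begin{equation}\label{eq:lip}
\mu_i(j)\geqslant\frac1{3\delta_i}\ \text{ if $j\to i$ is an arc},\qquad
\mu_i(j)<\frac1{\lambda_i}\ \text{ otherwise.}
\end{equation}

Let $R_i$ be the mirror image of $L_i$.
The terrain $T$ is the concatenation of $L_N,\dots,L_1,R_1,\dots,R_N$, with the two treads that meet at $a_0$ merged into one edge.
It is strictly orthogonal and has $20N$ vertices.
Since $y_N\leqslant Ny_1\leqslant4N^2(2N)^N$, its coordinates have $O(N\log N)$ bits, and they are computed in polynomial time.

We now determine who sees what.
By symmetry, the next three lemmas also hold with the two sides exchanged.

\begin{lemma}\label{lem:pocket}
An upper corner of the shaft of $L_i$ sees the whole pocket.
A lower corner is seen by no point of $T$ outside the shaft.
\end{lemma}

\begin{proof}
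The pocket lies on the boundaries of two rectangles contained in the sky: the $\delta_i\times H$ rectangle of the shaft and the $3\delta_i\times2$ rectangle on top of it.
An upper corner belongs to both.

A vertical ray from a lower corner meets $T$ only in the shaft.
Any other ray of sight that leaves the shaft does so through its top, with absolute slope at least $H/\delta_i$.
Until it has travelled a further horizontal distance $\delta_i$, it is strictly above the floor of the pocket.
From then on its height is at least $H-2>y_N$, so it is above all of $T$.
\end{proof}

\begin{lemma}\label{lem:sound}
A point $g\in T$ that sees $w_i$ lies either in the niche of $L_i$ and outside its shaft, or on the wall of $R_j$ for some arc $j\to i$.
\end{lemma}

\begin{proof}
The wall hides from $w_i$ everything to its left, and the ledge hides the shaft.
So we may assume that $g$ is strictly to the right of the lip.
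The segment $w_ig$ passes on or above the lip, so its slope is at least $1/\lambda_i$.
As it rises, $g$ is strictly higher than every point of $T$ whose abscissa is strictly between those of $w_i$ and $g$.
Being higher than the lip, $g$ has its abscissa in $(j-1,j]$ for some $j\geqslant1$.
Being higher than $a_{j-1}$, it lies on the wall of $R_j$.

By raising, $a_j$ sees $w_i$ as well, and $\mu_i(j)\geqslant1/\lambda_i$.
The segment $w_ia_j$ passes on or above $a_{j-1}$, so $\mu_i(j)\geqslant\mu_i(j-1)$.
Lemma~\ref{lem:heights}(iii) gives $j\leqslant h_i$, and then \eqref{eq:lip} gives $j\to i$.
\end{proof}

\begin{lemma}\label{lem:complete}
The wall, the ledge and the tread of $L_i$ are entirely seen by $\bar a_i$.
They are also entirely seen by $a_j$, for every arc $j\to i$.
\end{lemma}

\begin{proof}
The first claim holds because the rectangles standing on the ledge and on the tread, up to height $y_i$, have $\bar a_i$ in view: both $[-i,-i+\varepsilon_i]\times[y_{i-1}-1,y_i]$ and $[-i,-i+1]\times[y_{i-1},y_i]$ lie in the sky and contain $\bar a_i$.

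Let $j\to i$, and let $q$ be on the ledge or on the tread.
By Lemma~\ref{lem:heights}(ii), $\bar a_{i-1}$ is on or above $\Lambda_j$, hence so is the tread.
So is the ledge, which is one unit lower than $\bar a_{i-1}$ and at least half a unit to its left, while $s_j\geqslant2$.
Thus the segment $qa_j$ lies on or above $\Lambda_j$.
The right half of $T$ lies on or below the chain $a_0a_1\dots a_N$, so by Lemma~\ref{lem:heights}(i) it does not obstruct this segment.

The segment rises, since $j>i$.
To the right of $q$, the left half of $T$ has height at most $y_{i-1}$, and at most $y_{i-1}-1$ before the lip.
So the only possible obstacle is the lip, when $q$ is on the ledge.
In that case the slope of $qa_j$ is at least $\mu_i(j)\geqslant1/(3\delta_i)$ by \eqref{eq:lip}, while the lip is one unit higher than $q$ and at least $3\delta_i$ to its right.
Hence $a_j$ sees $q$.
In particular it sees $w_i$, and by raising it sees the wall.
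\end{proof}

\paragraph{The budget.}
The two halves of $T$ encode two interleaved copies of $D$.

\begin{proposition}\label{prop:budget}
Some set of $2N+2\gamma(D)$ vertices of $T$ sees all the points of $T$.
No smaller set of points of $T$ sees all the vertices of $T$.
\end{proposition}

\begin{proof}
Take an upper corner of each of the $2N$ shafts, and take $a_j$ and $\bar a_j$ for each $j$ in a minimum dominating set.
These vertices see all of $T$ by Lemmas~\ref{lem:pocket} and~\ref{lem:complete}.

Conversely, let $\Gamma\subseteq T$ see all the vertices.
Let $I$ (resp.\ $J$) be the set of nodes $i$ such that $\Gamma$ has a point in the niche of $L_i$ (resp.\ $R_i$) outside the shaft.
The niches are disjoint, and $\Gamma$ meets every shaft by Lemma~\ref{lem:pocket}.
Hence $|\Gamma|\geqslant2N+|I|+|J|$.
By Lemma~\ref{lem:sound}, every node outside $I$ has an in-neighbour in $J$, and every node outside $J$ has an in-neighbour in $I$.
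If $(A,B)$ is a bipartition of $D$, it follows that
\[
(I\cap A)\cup(J\cap B)\qquad\text{and}\qquad(I\cap B)\cup(J\cap A)
\]
are both dominating.
Their sizes add up to $|I|+|J|$, which is therefore at least $2\gamma(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a planar graph $G$ and an integer $k$, compute a bar layout of size $m$ by Theorem~\ref{thm:bars}, the cascade $D$ of Lemma~\ref{lem:cascade}, and the terrain $T$.
This takes polynomial time.
By Proposition~\ref{prop:budget}, each of the three variants has optimum $2N+2m+2\tau(G)$ on $T$.
So $2N+2m+2k$ guards suffice if and only if $\tau(G)\leqslant k$.
\end{proof}

\section{Nearly Tight ETH-Hardness for (Orthogonal) Terrain Guarding}\label{sec:eth}

A bar layout of size $m$ yields a terrain with at most $60m$ vertices.
For a strong lower bound we therefore only need hard graphs with small layouts.
We get them from the crossover gadget that was used to prove planar \vc NP-hard.

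\begin{theorem}[Garey, Johnson and Stockmeyer \cite{GJS}]\label{thm:cross}
There is a plane graph $K$, with four distinct vertices on its outer face called outlets, that has the following property.
Draw a graph $G$ with $c$ crossings, each a proper crossing of two edges.
Replace every crossing by a copy of $K$, attaching the four incident pieces of edges to the four outlets in cyclic order.
The resulting planar graph $G'$ satisfies $\tau(G')=\tau(G)+13c$.
\end{theorem}

\begin{lemma}\label{lem:compact}
Given a graph $G$ with $M$ edges and no isolated vertex, one can compute in polynomial time a graph $G''$, a bar layout of $G''$ of size $O(M^2)$, and the integer $\tau(G'')-\tau(G)$.
\end{lemma}

\begin{proof}
A \emph{grid model} of a graph consists of disjoint trees $F_v$ in a square grid, one for each vertex, and of a grid edge between $F_u$ and $F_v$ for each edge $uv$.
Fix once and for all a grid model of $K$ in a square of even side, such that the trees of the four outlets contain the midpoints of the four sides.
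One exists: draw $K$ in the square with its outlets at these midpoints, thicken the drawing, and take a fine enough grid.

Represent each vertex $v$ of $G$ by a segment of the $x$-axis spanning $\deg(v)$ integer points, one for each incident edge, using the points $1,\dots,2M$ in all.
Draw the $t$-th edge from one of its two points up to height $t$, then horizontally, then down to its other point.
Two edges meet only in proper crossings at grid points.
Scale the drawing by a large constant and paste the model of $K$ at every crossing.
Each remaining piece of an edge is a grid path between two trees; add its inner vertices to one of them.
We get a model of the graph $G'$ of Theorem~\ref{thm:cross} in an $O(M)\times O(M)$ grid.

Let $G''$ be this model with each tree edge subdivided once.
We recover $G'$ from $G''$ by one \emph{folding} \cite{CKJ} per tree edge: delete the subdivision vertex $z$, and merge its two non-adjacent neighbours $u,v$ into one vertex $x$.
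A folding decreases $\tau$ by exactly one.
Indeed, a cover before the folding contains either only $z$ among $u,z,v$, and we drop it, or at least two of them, and we replace them by $x$.
In a cover after the folding, we replace $x$ by $u,v$ if it is present, and add $z$ otherwise.
So $\tau(G'')-\tau(G)$ is $13c$ plus the number of tree edges.

Finally, give each grid point $(p,q)$ of $G''$ the bar
\[
\{2(p+q)\}\times[\,2(p-q)-1,\ 2(p-q)+1\,].
\]
Bars with the same abscissa have centres at least $4$ apart, so the bars are disjoint.
A horizontal segment of length $2$ joins the top of the bar of $(p,q)$ to the bar of $(p+1,q)$, and another joins its bottom to the bar of $(p,q+1)$.
Use these segments for the edges of the model, and put each subdivision vertex at the midpoint of its segment.
This is a bar layout of $G''$ of size $O(M^2)$.
\end{proof}

\begin{theorem}\label{thm:eth}
Under the ETH, none of the three problems of Theorem~\ref{thm:main} can be solved in time $2^{o(\sqrt n)}$, up to a factor polynomial in the input length, on strictly orthogonal terrains with $n$ vertices.
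In particular, neither can \tg.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:compact}, Lemma~\ref{lem:cascade} and Proposition~\ref{prop:budget} turn an instance of \vc with $M$ edges, in polynomial time, into an equivalent guarding instance with $n=O(M^2)$.
Such an algorithm would therefore contradict Theorem~\ref{thm:ipz}.
\end{proof}

\begin{remark}
The bound for \tg persists if vertical edges are forbidden, as they are in \cite{KK}.
Let $r_i$ be the right end of the ledge of $L_i$.
Replace each niche by the two edges $\bar a_ir_i$ and $r_ib_i$, and do the same on the right side.
The new terrain lies on or above $T$, and its right half still lies on or below every $\Lambda_j$.

The edge $\bar a_ir_i$ is steeper than the mirror image of $\Lambda_i$, so it hides $r_i$ from all vertices to the left of $\bar a_i$.
A vertex to the right of $r_i$ that sees $r_i$ is higher than $r_i$.
It therefore sees $w_i$ in $T$, and by Lemma~\ref{lem:sound} it is $b_i$ or some $a_j$ with $j\to i$.
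Conversely, $\bar a_i$ sees the whole new step.
So does $a_j$ when $j\to i$, because the step lies on or above $\Lambda_j$ and, by \eqref{eq:lip}, $a_j$ lies on or above the lines supporting its three edges.
The count of Proposition~\ref{prop:budget}, now without shafts, gives the optimum $2\gamma(D)$.
\end{remark}

\section{Perspectives}

Under the ETH, the best running time for \tg and \otg lies between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$.
Our reduction leaves the following questions untouched.
\begin{itemize}
\item[(1)] Can the logarithmic factor in the exponent be removed?
\item[(2)] Our coordinates have polynomially many bits but exponential magnitude. Is \otg NP-hard with polynomially bounded integer coordinates?
\item[(3)] Are the two problems FPT in the number of guards, as asked in \cite{BG}?
\end{itemize}

\end{document}
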